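\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{The Counting Bound \\ for \\ Maximal Partial Ovoids and Spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em maximal partial ovoid} of a generalized quadrangle of order $(s,t)$ has more than $s$ points, by counting, and random constructions give examples of size $O(s\log s)$. We ask when the counting bound has the right order of magnitude.
For every prime power $q \equiv 3 \pmod 4$ we construct a maximal partial ovoid of size $5(q+1)/2$ in $Q(4,q)$. This removes the logarithm, and is asymptotically within a factor $1.77$ of the known lower bound.
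In the opposite direction, we prove that maximal partial spreads of thick classical polar spaces of rank $n$, and of $PG(2n-1,q)$, exceed the counting bound by a factor of order at least $n$, uniformly in $q$.
The conjectured superlinear lower bound for $Q^-(5,q)$ remains open, but we show that when $q$ is a power of $4$, fewer than $6q$ pairwise non-collinear points cover all but a proportion $O(q^{-2})$ of that quadrangle.
\end{abstract}

\section{Introduction}

Generalized quadrangles are the polar spaces of rank two. The finite classical examples are $W(3,q)$, $Q(4,q)$, $Q^-(5,q)$, $H(3,q^2)$ and $H(4,q^2)$, where $Q(4,q)$ is dual to $W(3,q)$ and $Q^-(5,q)$ is dual to $H(3,q^2)$. We refer to Payne and Thas~\cite{PT} for quadrangles and to Hirschfeld and Thas~\cite{HT} for polar spaces.

\bigskip

A {\em partial ovoid} is a set of pairwise non-collinear points, and it is {\em maximal} if no point can be added to it. In a quadrangle of order $(s,t)$, a point off a line is collinear with just one of the $s+1$ points of that line, and it follows that a maximal partial ovoid has at least $s+1$ points. Schillewaert and Verstraete~\cite{SV1} came within a polylogarithmic factor of this counting bound in a class of quadrangles which includes $Q^-(5,q)$. Recently~\cite{SV2} they obtained the upper bound $(3+o(1))s\log s$ in all thick quadrangles, together with similar bounds in polar spaces, and they asked in which of these geometries the logarithm is necessary.

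\bigskip

The counting bound is attained in $W(3,q)$, by a hyperbolic line, and hence in $Q(4,q)$ for even $q$. For odd $q$, Cimr\'akov\'a, De Winter, Fack and Storme~\cite{CDFS} proved that a maximal partial ovoid of $Q(4,q)$ has at least $1.419q$ points. The explicit infinite families known to us have size quadratic in $q$ (see the survey in Kantor~\cite[Section 9]{Kantor}), and the best upper bound is $(2+o(1))q\log q$, from~\cite{SV2}. For $Q^-(5,q)$, Ebert and Hirschfeld~\cite{EH} proved the lower bound $2q+1$. Whether a superlinear lower bound holds there is Problem 2 of~\cite{SV1}, and Conjecture 1.12 of~\cite{SV2} asserts that it does.

\subsection{Main Theorems}

Our first theorem determines the order of magnitude for $Q(4,q)$ when $q \equiv 3 \pmod 4$. In this case the logarithm is not necessary.

\begin{theorem}\label{parabolic}
For every prime power $q \equiv 3 \pmod 4$, the quadrangle $Q(4,q)$ has a maximal partial ovoid of size $5(q+1)/2$.
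\end{theorem}

Up to a few points, the example consists of one conic and halves of three others. A typical point is collinear with two points of a given conic or with none, according to the quadratic character of a discriminant. If these characters behaved independently, the number of conics needed would be logarithmic in $q$. We instead choose three conics whose discriminants multiply to a square. The use of quadratic residues on three curves recalls the projective triangle in the theory of blocking sets~\cite{Hirschfeld}.

\medskip

The dual problem extends to higher rank. A {\em partial spread} of a polar space is a set of pairwise disjoint generators, so Theorem~\ref{parabolic} gives a maximal partial spread of size $5(q+1)/2$ in $W(3,q)$. The thick classical polar spaces of rank $n$ have the following parameters:
\[
\begin{array}{c|ccccc}
 & W(2n-1,q) & Q(2n,q) & Q^-(2n+1,q) & H(2n-1,q^2) & H(2n,q^2) \\ \hline
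(s,t) & (q,q) & (q,q) & (q,q^2) & (q^2,q) & (q^2,q^3)
\end{array}
\]
Counting shows that a maximal partial spread has size of order at least $t$. The improvements known to us do not grow with the rank (see De Beule, Hallez, Metsch and Storme~\cite[Table 2]{DHMS}). Our second theorem improves on counting by an unbounded factor.

\begin{theorem}\label{rank}
Let $n \geq 2$. In a thick classical polar space of rank $n$ with parameters $(s,t)$, every maximal partial spread has size greater than $nt/250$. Every maximal set of pairwise disjoint $(n-1)$-spaces of $PG(2n-1,q)$ has size greater than $nq/250$.
\end{theorem}

The conjecture of Schillewaert and Verstraete says that maximal partial spreads of $H(2n-1,q^2)$ have size superlinear in $q$ when $n = 2$. Theorem~\ref{rank} proves the same statement for any rank $n = n(q)$ tending to infinity, however slowly. It also applies over a fixed field. The proof shows that pairwise disjoint generators meet a random generator almost independently, up to moments of order $n/10$, and then applies a sieve of Bonferroni type. Moments of the intersection with a single generator are familiar from work on random maximal isotropic subspaces, see Poonen and Rains~\cite{PR}.

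\medskip

We do not settle the conjecture for $n = 2$. However, its approximate version is false.

\begin{theorem}\label{elliptic}
If $q \geq 16$ is a power of $4$, then $Q^-(5,q)$ has a partial ovoid $S$ of size $6(q-4)$ such that fewer than $60q^2$ of the $(q+1)(q^3+1)$ points are collinear with no point of $S$.
\end{theorem}

In particular, the conjecture cannot be proved by showing that partial ovoids of linear size leave a positive proportion of the points uncovered. The construction uses six conics with a common nucleus and an identity between Arf invariants.

\medskip

Section~\ref{prelim} collects the geometric facts and the sieve inequality that we need. Theorems~\ref{parabolic}, \ref{rank} and \ref{elliptic} are proved in Sections~\ref{sec:parabolic}, \ref{sec:rank} and \ref{sec:elliptic}, which are independent of each other.

\subsection{Notation}

Every point is regarded as collinear with itself. A point is {\em covered} by a set $S$ if it is collinear with some point of $S$, so a partial ovoid is maximal exactly when it covers every point. Points are represented by non-zero vectors, and from now on all dimensions are vector space dimensions. For odd $q$, we write $\square$ for the set of non-zero squares of $\F_q$. For even $q$, we write $\Tr : \F_q \rightarrow \F_2$ for the absolute trace.

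Let $\mathbb N = \{0,1,2,\dots\}$. For a fixed integer $s \geq 2$ and $r,d \in \mathbb N$, let
\[ f_r(d) = \prod_{b=0}^{r-1} \frac{s^d - s^b}{s^{b+1} - 1}, \]
so that $f_0(d) = 1$, and $f_r(d) = 0$ for $r > d$.

\section{Preliminaries}\label{prelim}

\subsection{Quadrics}

The points of $Q(4,q)$ and $Q^-(5,q)$ are the zeros of a non-singular parabolic or elliptic quadratic form. If $B$ is the associated bilinear form, then points $z,z'$ are collinear exactly when $B(z,z') = 0$. Distinct points of a non-singular conic section are not collinear. In $Q^-(5,q)$, exactly $q^2+1$ points are collinear with two given non-collinear points~\cite{PT}.

For even $q$, the form $a\lambda^2 + \lambda\mu + b\mu^2$ has two distinct zeros in $PG(1,q)$ if its {\em Arf invariant} $\Tr(ab)$ is $0$, and has none otherwise~\cite{Hirschfeld}. Recall also that $\Tr(a^2) = \Tr(a)$.

\subsection{Random generators}

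We treat the two parts of Theorem~\ref{rank} together, as the {\em polar case} and the {\em projective case}. In the projective case we put $s = t = q$, and a {\em generator} means any $n$-dimensional subspace of $\F_q^{2n}$. In both cases generators are $n$-dimensional spaces over $\F_s$, and $2 \leq t \leq s^2$. A subspace is {\em singular} if it lies in a generator. For $b \in \mathbb N$, let
\[ \alpha_b = \begin{cases} s^{b+1}/t & \mbox{in the polar case,} \\ 1 & \mbox{in the projective case.} \end{cases} \]
Let $X$ be a uniformly random generator.

\begin{lemma}\label{step}
Let $W$ be a singular subspace of dimension $w < n$, let $G$ be a generator, and let $a = \dim(W \cap G)$. Let $I(W,G)$ be the set of $v \in G \backslash W$ such that $W + \langle v \rangle$ is singular. Then $\PP(v \in X \mid W \subseteq X)$ has the same value $p_w$ for all $v \in I(W,G)$, and
\[ |I(W,G)| \geq s^{n-w-1} \quad \mbox{ and } \quad (1 - s^{w+1-n})\alpha_a \leq |I(W,G)| \cdot p_w \leq \alpha_a. \]
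\end{lemma}

\begin{proof}
Write $I = I(W,G)$. In the polar case we use two standard facts~\cite{HT}: the subspace $W$ lies in exactly $\prod_{j=0}^{n-w-1}(s^jt+1)$ generators, and $\dim(G \cap W^{\perp}) = n - w + a$. They give $p_w = 1/(s^{n-w-1}t+1)$ and $|I| = s^a(s^{n-w}-1)$, so
\[ \frac{|I|p_w}{\alpha_a} = \frac{1 - s^{w-n}}{1 + s^{w+1-n}/t}. \]
In the projective case, $p_w = (s^{n-w}-1)/(s^{2n-w}-1)$ and $|I| = s^n - s^a$, so
\[ \frac{|I|p_w}{\alpha_a} = \frac{(1 - s^{a-n})(1 - s^{w-n})}{1 - s^{w-2n}}. \]
Since $a \leq w$ and $s,t \geq 2$, both ratios lie between $1 - s^{w+1-n}$ and $1$, and $|I| \geq s^{n-w-1}$ in both cases.
\end{proof}

Taking $W = 0$, the expected number of non-zero vectors in $X \cap G$ is at most $\alpha_0 = s/t$. This gives the counting bound in the form
\begin{equation}\label{counting}
\PP(X \cap G \neq 0) \leq \frac{s}{(s-1)t} \leq \frac{2}{t}.
\end{equation}

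\subsection{A sieve inequality}

We use the Gaussian binomial theorem and two identities of Euler (see Andrews~\cite[Chapters 2 and 3]{Andrews}):
\begin{align}
\sum_{r \geq 0} f_r(d)\lambda^r &= \prod_{j=0}^{d-1}(1 + s^j\lambda), \label{gauss} \\
\sum_{r \geq 0} \lambda^r \prod_{j=1}^r (1 - s^{-j})^{-1} &= \prod_{j \geq 0}(1 - \lambda s^{-j})^{-1} \qquad \mbox{for } |\lambda| < 1, \label{euler1} \\
\sum_{r \geq 0} \lambda^r \prod_{j=1}^r (s^j - 1)^{-1} &= \prod_{j \geq 1}(1 + \lambda s^{-j}). \label{euler2}
\end{align}
The following is an analogue of the Bonferroni inequalities for dimensions of subspaces.

\begin{proposition}\label{sieve}
Let $d_1,\dots,d_m \in \mathbb N$, let $R \in \mathbb N$ be odd, and let
\[ T_r = \sum_{r_1 + \dots + r_m = r} \; \prod_{i=1}^m f_{r_i}(d_i). \]
Then $\sum_{r=0}^R (-1)^r T_r$ equals $1$ if every $d_i$ is zero, and is at most $0$ otherwise.
\end{proposition}

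\begin{proof}
By (\ref{gauss}), $\sum_r T_r\lambda^r = \prod_{i}\prod_{j < d_i}(1 + s^j\lambda)$. If every $d_i$ is zero, this polynomial is $1$. Otherwise it equals $(1+\lambda)\sum_r P_r\lambda^r$ with all $P_r \geq 0$, and the alternating sum telescopes to $-P_R$.
\end{proof}

\section{Proof of Theorem \ref{parabolic}}\label{sec:parabolic}

\subsection{The construction}

Let $q \equiv 3 \pmod 4$, so that $-1 \not\in \square$. Write vectors of $\F_q^5$ as $z = (x,y,v)$ with $v = (v_1,v_2,v_3)$, and take $Q(4,q)$ to be the non-singular quadric
\begin{equation}\label{quadric}
xy + v_1v_2 + v_2v_3 + v_3v_1 = 0.
\end{equation}
Its bilinear form is
\[ B(z,z') = xy' + x'y + (v_2+v_3)v_1' + (v_1+v_3)v_2' + (v_1+v_2)v_3'. \]
Let $e_1,e_2,e_3$ be the standard basis of $\F_q^3$, and let
\[ m_1 = (1,-1,-1), \qquad m_2 = (-1,1,-1), \qquad m_3 = (-1,-1,1). \]
Let $C$ be the conic in which the plane $x = y = 0$ meets the quadric. For $u \neq 0$, the point $h_i(u) = (u,u^{-1},m_i)$ satisfies (\ref{quadric}). Define
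\begin{align*}
S_1 &= C \; \backslash \; \{(0,0,e_i) : 1 \leq i \leq 3\}, \\
S_2 &= \{h_i(u) : u \in \square, \; 1 \leq i \leq 3\}, \\
S_3 &= \{(-2,0,e_i), \; (0,-2,e_i) : 1 \leq i \leq 3\},
\end{align*}
and let $S = S_1 \cup S_2 \cup S_3$. Then
\[ |S| = (q-2) + \tfrac{3}{2}(q-1) + 6 = \tfrac{5}{2}(q+1). \]
For every point $z = (x,y,v)$ of the quadric and $\{i,j,k\} = \{1,2,3\}$, we have
\begin{align}
B(z,h_i(u)) &= u^{-1}(yu^2 - 2v_iu + x), \label{adjacent} \\
\Delta_i := v_i^2 - xy &= (v_i+v_j)(v_i+v_k), \label{disc}
\end{align}
where (\ref{disc}) follows from (\ref{quadric}).

\subsection{The set $S$ is a partial ovoid}

We check that $B(z,z') \neq 0$ for distinct $z,z' \in S$.

\medskip

{\bf Pairs meeting $S_1$.} Let $z = (0,0,v) \in S_1$. If $z' = (x',y',v') \in S_1 \cup S_3$, then $B(z,z') = B(z,(0,0,v'))$. This is non-zero because $z$ and $(0,0,v')$ are distinct points of $C$. Next, no coordinate of $v$ is zero, since otherwise (\ref{quadric}) would force a second coordinate to be zero. Therefore $B(z,h_i(u)) = -2v_i \neq 0$.

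\medskip

{\bf Pairs inside $S_2$.} By (\ref{adjacent}),
\begin{equation}\label{halves}
B(h_j(u'),h_i(u)) = \begin{cases} (u-u')^2/(uu') & \mbox{if } i = j, \\ (u+u')^2/(uu') & \mbox{if } i \neq j. \end{cases}
\end{equation}
For $u,u' \in \square$ we have $u + u' \neq 0$, so distinct points of $S_2$ are not collinear.

\medskip

{\bf The remaining pairs.} If $z \in S_3$, then by (\ref{adjacent}), $B(z,h_i(u))$ is one of
\[ -2u^{-1}, \qquad -2(u^{-1}+1), \qquad -2u, \qquad -2(u+1). \]
None of these vanishes for $u \in \square$. Finally, for distinct $z,z' \in S_3$ we have $B(z,z') \in \{1,4,5\}$, and the characteristic is neither $2$ nor $5$ since $q \equiv 3 \pmod 4$.

\subsection{The set $S$ is maximal}

Let $z = (x,y,v)$ be any point of the quadric. We show that $z$ is covered by $S$.

\medskip

{\bf Case 1: $xy$ is a non-square.} Then $\Delta_1,\Delta_2,\Delta_3$ are non-zero. By (\ref{disc}) their product is a square, so some $\Delta_i$ lies in $\square$. The polynomial $yu^2 - 2v_iu + x$ therefore has two roots in $\F_q$. Their product $x/y$ is a non-square, so one root $u$ lies in $\square$. By (\ref{adjacent}), $z$ is collinear with $h_i(u) \in S_2$.

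\medskip

{\bf Case 2: $xy \in \square$.} The map
\[ (\lambda,\mu) \mapsto \bigl(0,0,(-\lambda\mu, \; \mu(\lambda+\mu), \; \lambda(\lambda+\mu))\bigr) \]
is a bijection from $PG(1,q)$ to $C$. The image of $(\lambda,\mu)$ is collinear with $z$ exactly when
\[ (v_1+v_2)\lambda^2 + 2v_1\lambda\mu + (v_1+v_3)\mu^2 = 0. \]
By (\ref{disc}) the discriminant of this form is $4xy$, so $z$ is collinear with two distinct points of $C$. If one of them lies in $S_1$, then $z$ is covered. Otherwise they are $(0,0,e_j)$ and $(0,0,e_k)$ for some $\{i,j,k\} = \{1,2,3\}$, which means $v_i + v_k = v_i + v_j = 0$. Since $v \neq 0$, after scaling we have $v = m_i$, and so $z = h_i(u)$ for some $u \neq 0$. If $u \in \square$ then $z \in S$. If not, then $-u \in \square$, and by (\ref{halves}), $z$ is collinear with $h_j(-u) \in S_2$.

\medskip

{\bf Case 3: $xy = 0$.} If $v = 0$, then $z$ is collinear with every point of the non-empty set $S_1$. Otherwise $(0,0,v)$ is a point of $C$ collinear with $z$. So $z$ is covered by $S_1$ unless, after scaling, $v = e_i$ for some $i$. In that case $z$ is collinear with $(-2,0,e_i)$ if $y = 0$, and with $(0,-2,e_i)$ if $x = 0$.

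\medskip

Every point is covered, and Theorem~\ref{parabolic} follows. \qed

\section{Proof of Theorem \ref{rank}}\label{sec:rank}

\subsection{Random variables}

Let $G_1,\dots,G_m$ be generators with $G_i \cap G_j = 0$ for $i \neq j$, and suppose $m \leq nt/250$. Let $X$ be a uniformly random generator, and define
\[ d_i = \dim(X \cap G_i). \]
We must show that $d_1 = \dots = d_m = 0$ with positive probability. If $n < 100$ then $m < t/2$, and this follows from (\ref{counting}). So we assume $n \geq 100$. Let
\[ c_r = \prod_{b=0}^{r-1}\frac{\alpha_b}{s^{b+1}-1} \quad \mbox{ and } \quad F(\lambda) = \sum_{r \geq 0} c_r\lambda^r. \]
The theorem will be deduced from the following two properties.

\medskip

\noindent{\sc Property I}. {\em If $r_1,\dots,r_m \in \mathbb N$ and $r_1 + \dots + r_m \leq n/10$, then}
\[ \Bigl| \, \E\Bigl(\prod_{i=1}^m f_{r_i}(d_i)\Bigr) - \prod_{i=1}^m c_{r_i} \Bigr| \leq 2^{-n/4}\prod_{i=1}^m c_{r_i}. \]

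\noindent{\sc Property II}. {\em The series $F$ converges at $3/2$, and $0 < F(3/2) \leq e^{8/t}F(-1)$.}

\subsection{Proof of Theorem \ref{rank} from Properties I and II}

Let $R$ be the largest odd integer not exceeding $n/10$. Let $T_r$ be as in Proposition~\ref{sieve}, and let $C_r \geq 0$ be the coefficient of $\lambda^r$ in $F(\lambda)^m$. By Property I, $|\E(T_r) - C_r| \leq 2^{-n/4}C_r$ for $r \leq R$. Taking expectations in Proposition~\ref{sieve},
\begin{align*}
\PP(d_1 = \dots = d_m = 0) &\geq \sum_{r=0}^R (-1)^r\E(T_r) \\
&\geq F(-1)^m - \sum_{r > R}C_r - 2^{-n/4}\sum_{r \leq R}C_r \\
&\geq F(-1)^m - \bigl((2/3)^{R+1} + 2^{-n/4}\bigr)F(3/2)^m.
\end{align*}
Since $R + 1 > n/10 - 1$ and $\log(3/2) > 2/5$, we have $(2/3)^{R+1} \leq \frac{3}{2}e^{-n/25}$. Also $2^{-n/4} \leq \frac{1}{2}e^{-n/25}$. By Property II and $m \leq nt/250$, the probability is therefore at least
\[ F(-1)^m\bigl(1 - 2e^{8m/t - n/25}\bigr) \geq F(-1)^m\bigl(1 - 2e^{-n/125}\bigr). \]
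This is positive for $n \geq 100$. So some generator meets every $G_i$ trivially, and $\{G_1,\dots,G_m\}$ is not maximal. \qed

\subsection{Proof of Property I}

{\bf Notation.} Let $r = r_1 + \dots + r_m$, where we may assume $r \geq 1$. Fix a sequence of indices $i(1),\dots,i(r)$ in which each $i$ occurs $r_i$ times, and let $b_l$ be the number of $k < l$ with $i(k) = i(l)$. For vectors $v_1,\dots,v_l$, write $W_l = \langle v_1,\dots,v_l \rangle$, with $W_0 = 0$. Call $(v_1,\dots,v_l)$ {\em admissible} if $v_k \in G_{i(k)}$ for all $k \leq l$, the subspace $W_l$ is singular, and for each $i$ the vectors $v_k$ with $i(k) = i$ are linearly independent. The number of admissible sequences of length $r$ contained in $X$ is
\[ Z = \prod_{i=1}^m \prod_{b=0}^{r_i-1}(s^{d_i} - s^b). \]
Let $A = \alpha_{b_1}\alpha_{b_2}\cdots\alpha_{b_r}$. By the definitions of $f_r$ and $c_r$, Property I is equivalent to
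\begin{equation}\label{goal}
|\E(Z) - A| \leq 2^{-n/4}A.
\end{equation}

{\bf A random sequence.} We generate an admissible sequence one vector at a time, together with weights $\Lambda_1,\dots,\Lambda_r$. Suppose that $v_1,\dots,v_{l-1}$ have been chosen, and let
\[ w = \dim W_{l-1} \leq r - 1 \quad \mbox{ and } \quad a_l = \dim(W_{l-1} \cap G_{i(l)}) \geq b_l. \]
The admissible choices of $v_l$ outside $W_{l-1}$ form the set $I = I(W_{l-1},G_{i(l)})$ of Lemma~\ref{step}. Those inside $W_{l-1}$ form a set $D$ of size $s^{a_l} - s^{b_l}$.

If $D$ is empty, choose $v_l$ uniformly from $I$ and let $\Lambda_l = |I|p_w$. Otherwise toss a fair coin. On heads, choose $v_l$ uniformly from $I$ and let $\Lambda_l = 2|I|p_w$. On tails, choose $v_l$ uniformly from $D$, let $\Lambda_l = 2|D|$, and call the step {\em dependent}.

In every case, $\Lambda_l$ times the conditional probability of choosing $v_l$ equals $\PP(v_l \in X \mid W_{l-1} \subseteq X)$. Multiplying over $l$ and summing over all admissible sequences gives
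\begin{equation}\label{weights}
\E(Z) = \E(\Lambda), \qquad \mbox{where } \Lambda = \Lambda_1\Lambda_2\cdots\Lambda_r.
\end{equation}

{\bf Accidents.} Call step $l$ an {\em accident for $i$} if $i(l) \neq i$ and $W_l \cap G_i \neq W_{l-1} \cap G_i$. Let $\xi$ be the largest number of accidents for a single index $i$ with $r_i > 0$. The next claim is the only place where the disjointness of the $G_i$ is used.

\begin{center}
\parbox{5.5in}{{\bf Claim 1.} {\it For every integer $k \geq 1$, $\PP(\xi \geq k) \leq (r^2s^{2r-n})^k$.}}
\end{center}

{\it Proof of claim.} Fix $i$ and a step $l$ with $i(l) \neq i$, and condition on the earlier steps. If step $l$ is an accident for $i$, then $v_l \in I$, and $v_l$ lies in the subspace $G_{i(l)} \cap (W_{l-1} + G_i)$. This subspace meets $G_i$ trivially, so it embeds in $(W_{l-1} + G_i)/G_i$ and has at most $s^w$ elements. By Lemma~\ref{step}, the conditional probability of the accident is at most
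\[ s^w/|I| \leq s^{2w+1-n} \leq s^{2r-n}. \]
There are at most $r$ indices with $r_i > 0$, and $\binom{r}{k}$ sets of $k$ steps. The union bound gives
\[ \PP(\xi \geq k) \leq r\binom{r}{k}s^{(2r-n)k} \leq (r^2s^{2r-n})^k. \quad \diamond \]

\begin{center}
\parbox{5.5in}{{\bf Claim 2.} {\it We always have $\Lambda \leq s^{3r\xi}A$. If $\xi = 0$, then $\Lambda \geq (1 - rs^{r-n})A$.}}
\end{center}

{\it Proof of claim.} The dimension of $W_l \cap G_i$ increases by one at each accident for $i$, and at each step with index $i$ which is not dependent. It is unchanged at all other steps. This has two consequences. First, $a_l \leq b_l + \xi$ for every $l$. Second, since $\dim(W_r \cap G_i) \geq r_i$, at most $\xi$ of the steps with index $i$ are dependent.

If $\xi = 0$, then $a_l = b_l$ for all $l$ and no coin is tossed. By Lemma~\ref{step}, each $\Lambda_l$ then lies between $(1 - s^{r-n})\alpha_{b_l}$ and $\alpha_{b_l}$, which gives both inequalities.

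Now let $\xi \geq 1$. It is enough to show that $\Lambda \leq 2^rs^{2r\xi}A$. In the polar case, Lemma~\ref{step} and $t \leq s^2$ give
\[ |I|p_w \leq \alpha_{a_l} \leq s^{\xi}\alpha_{b_l} \quad \mbox{ and } \quad |D| \leq s^{a_l} = \frac{t}{s}\,\alpha_{a_l} \leq s^{\xi+1}\alpha_{b_l}. \]
So $\Lambda_l \leq 2s^{2\xi}\alpha_{b_l}$ at every step, as required.

In the projective case, $A = 1$. A dependent step with index $i$ has $\Lambda_l \leq 2s^{a_l} \leq 2s^{r_i+\xi}$, and a step which is not dependent has $\Lambda_l \leq 2$. There are at most $\xi$ dependent steps with any one index, and at most $r$ altogether. Hence
\[ \Lambda \leq 2^r s^{\xi(r_1 + \dots + r_m) + \xi r} = 2^rs^{2r\xi}. \quad \diamond \]

\medskip

{\bf Proof of Property I.} Let $\eta = r^2s^{5r-n}$. Since $r \leq n/10$ and $n \geq 100$,
\[ \eta \leq (n/10)^2\,2^{-n/2} \leq \tfrac{1}{2} \cdot 2^{-n/4}. \]
By the two claims,
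\[ \E(\Lambda) \leq A\Bigl(1 + \sum_{k \geq 1}s^{3rk}\,\PP(\xi = k)\Bigr) \leq A\Bigl(1 + \sum_{k \geq 1}\eta^k\Bigr) \leq (1 + 2\eta)A \]
and
\[ \E(\Lambda) \geq (1 - rs^{r-n})A \cdot \PP(\xi = 0) \geq (1 - \eta)^2A \geq (1 - 2\eta)A. \]
Together with (\ref{weights}), this proves (\ref{goal}). \qed

\subsection{Proof of Property II}

We use the inequalities $1 + y \leq e^y$ and $1 - y \geq e^{-2y}$ for $0 \leq y \leq 3/4$, as well as $\sum_{j \geq 0}s^{-j} \leq 2$. In the polar case $c_r = t^{-r}\prod_{j=1}^r(1 - s^{-j})^{-1}$, so by (\ref{euler1}),
\[ F(\lambda) = \prod_{j \geq 0}\Bigl(1 - \frac{\lambda}{ts^j}\Bigr)^{-1} \qquad \mbox{for } |\lambda| < t. \]
Since $t \geq 2$, the series converges at $3/2$, and we obtain $F(3/2) \leq e^{6/t}$ and $F(-1) \geq e^{-2/t}$. In the projective case, (\ref{euler2}) gives $F(\lambda) = \prod_{j \geq 1}(1 + \lambda s^{-j})$ for all $\lambda$. Since $s = t$, we obtain $F(3/2) \leq e^{3/t}$ and $F(-1) \geq e^{-4/t}$. Property II follows in both cases. \qed

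\section{Proof of Theorem \ref{elliptic}}\label{sec:elliptic}

\subsection{The construction}

Let $q$ be a power of $4$, so that $\F_4 \subseteq \F_q$ and $\Tr(1) = 0$. Fix $\delta \in \F_q$ with $\Tr(\delta) = 1$. Write vectors of $\F_q^6$ as $(x,w,y)$ with $x \in \F_q^4$, and take $Q^-(5,q)$ to be the quadric
\begin{equation}\label{ellquadric}
x_1x_2 + x_3x_4 + w^2 + wy + \delta y^2 = 0.
\end{equation}
Its bilinear form is $B(z,z') = \beta(x,x') + wy' + w'y$, where $\beta$ is the symplectic form
\[ \beta(x,x') = x_1x_2' + x_2x_1' + x_3x_4' + x_4x_3'. \]
The map $v \mapsto \hat{v} = (v,\sqrt{v_1v_2 + v_3v_4},0)$ is a bijection from $PG(3,q)$ to the set of points of the quadric with $y = 0$. Two points $\hat{v},\hat{v}'$ are collinear exactly when $\beta(v,v') = 0$.

For $\tau \in \F_4$ and for the symbol $\infty$, define
\[
\begin{array}{lll}
p_{\tau} = (1,\tau,0,0), \quad & r_{\tau} = (0,0,1,\tau^2), \quad & g_{\tau} = (0,0,0,1), \\
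p_{\infty} = (0,1,0,0), & r_{\infty} = (0,0,0,1), & g_{\infty} = (0,0,1,0).
\end{array}
\]
Consider the six lines of $PG(3,q)$ given by
\[ \ell_* = \langle p_0,p_{\infty} \rangle \quad \mbox{ and } \quad \ell_{\tau} = \langle r_{\tau}, \, p_{\tau} + g_{\tau} \rangle \quad \mbox{for } \tau \in \F_4 \cup \{\infty\}. \]
Each displayed basis $e,f$ satisfies $\beta(e,f) = 1$. Call a point of $PG(3,q)$ {\em rational} if it lies in $PG(3,4)$. Each of the six lines has five rational points. Let $S$ be the set of all $\hat{v}$ such that $v$ is a non-rational point on one of the six lines. We will verify the following.

\medskip

\noindent{\sc Property III}. {\em For any two of the six lines, the pairing between them induced by $\beta$ has rank one.}

\medskip

\noindent{\sc Property IV}. {\em For every point $z$ of the quadric with $y \neq 0$, one of the six lines contains distinct points $v,v'$ such that $\hat{v}$ and $\hat{v}'$ are collinear with $z$.}

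\subsection{Proof of Theorem \ref{elliptic} from Properties III and IV}

Since $\beta$ is non-degenerate on each line, distinct points of one line are not orthogonal. For $v$ and $v'$ on two different lines, Property III gives $\beta(v,v') = L(v)L'(v')$, where $L$ and $L'$ are non-zero linear forms defined over $\F_4$. This vanishes only if $v$ or $v'$ is rational. Hence $S$ is a partial ovoid of size $6(q-4)$.

By Property IV, an uncovered point with $y \neq 0$ is collinear with $\hat{v}$ and $\hat{v}'$ for two rational points $v,v'$ on one of the lines. There are $6\binom{5}{2} = 60$ such pairs. Each pair has $q^2+1$ common neighbours, of which $q+1$ have $y = 0$. So at most $60(q^2-q)$ points with $y \neq 0$ are uncovered.

Every point $v$ of $PG(3,q)$ is orthogonal to some point on each of the disjoint lines $\ell_*$ and $\ell_0$. If $\hat{v}$ is uncovered, then both of these points are rational. This confines $v$ to $25$ lines. The number of uncovered points is therefore at most
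\[ 60(q^2-q) + 25(q+1) < 60q^2, \]
as required. \qed

\subsection{Proof of Property III}

For every $\tau$, the vector $r_{\tau}$ is orthogonal to $\ell_*$ and $p_{\tau} + g_{\tau}$ is not. So the pairing of $\ell_*$ with $\ell_{\tau}$ has rank one. For distinct $\sigma,\tau \in \F_4$, the pairings of $\ell_{\sigma}$ with $\ell_{\tau}$ and of $\ell_{\infty}$ with $\ell_{\tau}$ have the matrices
\[ \begin{pmatrix} (\sigma+\tau)^2 & 1 \\ 1 & \sigma+\tau \end{pmatrix} \quad \mbox{ and } \quad \begin{pmatrix} 1 & 0 \\ \tau^2 & 0 \end{pmatrix} \]
in the given bases. Both have rank one, since $(\sigma+\tau)^3 = 1$. \qed

\subsection{Proof of Property IV}

Let $z = (x,w,1)$ and $(a,b,c,d) = (x_2^2,x_1^2,x_4^2,x_3^2)$. Then $\hat{v}$ is collinear with $z$ exactly when $v$ is a zero of the quadratic form
\[ \varphi(v) = B(z,\hat{v})^2 = av_1^2 + v_1v_2 + bv_2^2 + cv_3^2 + v_3v_4 + dv_4^2, \]
whose bilinear form is $\beta$. By (\ref{ellquadric}),
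\begin{equation}\label{arf}
\Tr(ab + cd) = \Tr(x_1x_2 + x_3x_4) = \Tr(w^2 + w + \delta) = 1.
\end{equation}
On a line with a basis $e,f$ such that $\beta(e,f) = 1$, the Arf invariant of $\varphi$ is $\Tr(\varphi(e)\varphi(f))$. We compute the sum of the six invariants.

The invariant on $\ell_*$ is $\Tr(ab)$. For $\tau \in \F_4$,
\[ \Tr(\varphi(r_{\tau})\varphi(g_{\tau})) = \Tr(cd + \tau^2d + \tau^4d^2) = \Tr(cd), \]
and the same value is obtained for $\tau = \infty$. Since $\varphi(p_{\tau} + g_{\tau}) = \varphi(p_{\tau}) + \varphi(g_{\tau})$, the invariant on $\ell_{\tau}$ is $\Tr(cd) + \Tr(\varphi(p_{\tau})\varphi(r_{\tau}))$.

For $\tau \in \F_4$ we have $\tau^4 = \tau$. Also, the sum over $\F_4$ of a polynomial in $\tau$ of degree at most four equals its coefficient of $\tau^3$. Therefore
\[ \sum_{\tau \in \F_4 \cup \{\infty\}}\varphi(p_{\tau})\varphi(r_{\tau}) = bd + \sum_{\tau \in \F_4}(a + \tau + b\tau^2)(c + d\tau + \tau^2) = bd + (1 + bd) = 1. \]
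By (\ref{arf}), the six invariants sum to
\[ \Tr(ab) + 5\,\Tr(cd) + \Tr(1) = 1. \]
Six ones would sum to $0$ in $\F_2$, so some invariant is $0$. On the corresponding line, $\varphi$ has two distinct zeros. \qed

\section{Concluding remarks}

$\bullet$ The congruence in Theorem~\ref{parabolic} is essential to the construction. By (\ref{halves}), the three conics are matched by $u \mapsto -u$, and this map has to exchange squares with non-squares.

\medskip

{\bf Problem 1.} {\em Does $Q(4,q)$ have a maximal partial ovoid of size $O(q)$ when $q \equiv 1 \pmod 4$?}

\bigskip

$\bullet$ Apart from $O(q)$ exceptions, the points left uncovered in Theorem~\ref{elliptic} lie on $60$ elliptic quadrics $Q^-(3,q)$. Each of these is itself a partial ovoid, so the size of an arbitrary completion is not under control. A positive answer to the following question would disprove Conjecture 1.12 of~\cite{SV2}.

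\medskip

{\bf Problem 2.} {\em Is the partial ovoid of Theorem~\ref{elliptic} contained in a maximal partial ovoid of size $O(q)$?}

\bigskip

$\bullet$ Thickness is needed in Theorem~\ref{rank}: for odd $n$, the quadric $Q^+(2n-1,q)$, which has $t = 1$, does not contain three pairwise disjoint generators. We have not optimized the constant $1/250$. The logarithm of the number of generators has order $n^2\log q$, so the true dependence on the rank may be larger than linear.

\medskip

{\bf Problem 3.} {\em For fixed $q$, does every maximal partial spread of $W(2n-1,q)$ have size $\Omega(n^2)$?}

\begin{thebibliography}{99}

\bibitem{Andrews} G. E. Andrews, {\em The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem{CDFS} M. Cimr\'akov\'a, S. De Winter, V. Fack and L. Storme, On the smallest maximal partial ovoids and spreads of the generalized quadrangles $W(q)$ and $Q(4,q)$, {\em European J. Combin.} 28 (2007), 1934--1942.

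\bibitem{DHMS} J. De Beule, A. Hallez, K. Metsch and L. Storme, Sets of generators blocking all generators in finite classical polar spaces, arXiv:1202.4143.

\bibitem{EH} G. L. Ebert and J. W. P. Hirschfeld, Complete systems of lines on a Hermitian surface over a finite field, {\em Des. Codes Cryptogr.} 17 (1999), 253--268.

\bibitem{Hirschfeld} J. W. P. Hirschfeld, {\em Projective Geometries over Finite Fields}, second edition, Oxford University Press, 1998.

\bibitem{HT} J. W. P. Hirschfeld and J. A. Thas, {\em General Galois Geometries}, Oxford University Press, 1991.

\bibitem{Kantor} W. M. Kantor, On maximal symplectic partial spreads, arXiv:1601.04194.

\bibitem{PT} S. E. Payne and J. A. Thas, {\em Finite Generalized Quadrangles}, second edition, European Mathematical Society, 2009.

\bibitem{PR} B. Poonen and E. Rains, Random maximal isotropic subspaces and Selmer groups, {\em J. Amer. Math. Soc.} 25 (2012), 245--269.

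\bibitem{SV1} J. Schillewaert and J. Verstraete, Small maximal partial ovoids in generalized quadrangles, arXiv:1308.1899.

\bibitem{SV2} J. Schillewaert and J. Verstraete, Maximal independent sets in set systems, arXiv:2611.20167.

\end{thebibliography}

\end{document}
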